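\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tld}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
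\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title{The deformations of singular Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Calabi--Yau fibration on a projective klt pair extends along a flat deformation as soon as the pullback of one ample line bundle and one non-zero log pluricanonical form extend. The base may be non-reduced, the singularities may change, and the nearby fibers need not be projective. In particular, every Calabi--Yau fibration on a good klt minimal model with $H^2(X,\OO_X)=0$ extends along every $\bQ$-Gorenstein deformation. This fails for semi-log canonical varieties. In that setting we give a necessary and sufficient condition for a Du~Bois divisor on a Gorenstein Calabi--Yau variety to deform.
\end{abstract}

\maketitle

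\section{Introduction}

Let $X$ be a complex projective variety. If $X$ has Du~Bois singularities, then every class in $H^i(X,\OO_X)$ comes from $H^i(X,\bC)$. Topological classes survive in any deformation, so the cohomology of $\OO_X$ cannot jump \cite{DJ74,DB81}. Kov\'acs, Schwede and Smith showed that Cohen--Macaulay semi-log canonical singularities are Du~Bois, and deduced the invariance of plurigenera in stable Gorenstein families \cite{KSS10}.

For moduli of varieties that are not of general type one needs to control other linear systems too, above all those that define fibrations. Their first cohomology need not vanish, and their sections can be lost in a deformation. The aim of this paper is to show that topological classes still govern the obstructions when the fibers are Calabi--Yau.

A \emph{Calabi--Yau fibration} on a projective pair $(X,\Delta)$ is a morphism $g:X\to V$ onto a normal projective variety such that $g_*\OO_X=\OO_V$ and $K_X+\Delta$ is $\bQ$-linearly equivalent to the pullback of a $\bQ$-Cartier divisor. We say that a line bundle or a form \emph{persists} in a deformation if it extends to every finite order. For forms this is only required away from the singularities, zeros and poles; see Definition~\ref{def:persist}. Our main result is the following.

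\begin{theorem}[=Theorem~\ref{main}]\label{intro:main}
Let $g:X\to V$ be a Calabi--Yau fibration on a projective klt pair $(X,\Delta)$, and let $\XX\to S$ be a flat deformation of $X$ over an arbitrary analytic germ. Assume that the pullback of some ample line bundle on $V$ persists, and that some non-zero log pluricanonical form persists. Then $g$ extends to a morphism $\XX\to\VV$, where $\VV\to S$ is a flat projective deformation of $V$.
\end{theorem}

The first assumption is necessary, and it is automatic if $H^2(X,\OO_X)=0$. The second cannot be dropped, as rational elliptic surfaces show. It holds in every flat deformation if $H^0(X,\omega_X)\neq0$, and we prove that it holds in every $\bQ$-Gorenstein deformation of a good minimal model. This gives:

\begin{corollary}[=Corollary~\ref{cor:minimal}]\label{intro:minimal}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ semiample and $H^2(X,\OO_X)=0$. Then every Calabi--Yau fibration on $(X,\Delta)$ extends along every $\bQ$-Gorenstein deformation.
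\end{corollary}

When $K_X+\Delta\sim_\bQ0$, every fibration is a Calabi--Yau fibration, and several cases were known. Koll\'ar proved that elliptic fibrations on Calabi--Yau varieties with $H^2(X,\OO_X)=0$ deform \cite{Kol15}. Matsushita treated Lagrangian fibrations of hyperk\"ahler manifolds \cite{Mat16}. The closest result is the recent theorem of Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang and Zhao \cite{BDF26}. It covers fibers of any dimension when $X$ is smooth, $\Delta=0$ and $K_X$ is torsion. Their proof combines Hodge theory with the $T^1$-lifting criterion. Ours is also Hodge-theoretic, but it applies Hodge theory only to the central fiber. This is why it allows singularities, a boundary, any non-negative Kodaira dimension, and deformations that are not locally trivial.

Over reduced bases, statements of this kind can also be approached through generalized abundance \cite{LP20}, a subject that is changing quickly after the announced proof of log abundance \cite{Ope26}. We use no abundance theorem. Granting \cite{Ope26}, ``semiample'' may be replaced by ``nef'' in Corollary~\ref{intro:minimal}.

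Theorem~\ref{intro:main} is false for log canonical pairs and for semi-log canonical Calabi--Yau varieties (Example~\ref{ex:nine}). The mechanism behind it still works there, and it gives an exact criterion.

\begin{theorem}[=Theorem~\ref{criterion}]
Let $X$ be a connected projective Cohen--Macaulay Du~Bois variety of dimension $n$ with $\omega_X\simeq\OO_X$, and let $G\subset X$ be a Cartier divisor with Du~Bois singularities. Then $G$ extends along a flat deformation $f:\XX\to S$ if and only if the composition
$$H^{n-2}(G,\bC)\xrightarrow{\ \Gys\ }H^n(X,\bC)\longrightarrow (R^nf_*\OO_\XX)_0$$
is zero.
\end{theorem}

Both theorems rest on Lemma~\ref{key}, which expresses the obstruction to deforming a divisor as a period. It is a version with supports of the semiregularity computation of Kodaira--Spencer and Bloch \cite{KS59,Blo72}. The idea of testing obstructions against forms on the ambient variety appears in work of Voisin and Ran \cite{Voi92,Ran93}.

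These results concern the role of Du~Bois singularities in families. They leave untouched the main open conjecture about the singularities themselves, namely that they have dense $F$-injective type.

\section{Preliminaries}

We work over $\bC$. A variety is reduced and pure-dimensional, and in Section~\ref{sec:nonnormal} it may be reducible. In a klt pair $(X,\Delta)$, the variety is normal and irreducible and $\Delta$ is an effective $\bQ$-divisor; see \cite{KM98}. Cohomology is taken in the Euclidean topology.

\subsection{Deformations}
A \emph{deformation} of $X$ is a flat proper morphism $f:\XX\to S$ to a germ of a complex space $(S,0)$, with central fiber $X$. We shrink $S$ freely.

The letter $A$ denotes a local Artinian $\bC$-algebra together with a local homomorphism $\OO_{S,0}\to A$. The base change $X_A$ has the same underlying space as $X$. Its structure sheaf is $\OO_A$ and its relative dualizing sheaf is $\omega_A$. A \emph{small extension} is a surjection $A'\to A$ of such algebras with one-dimensional kernel $\bC\eps$.

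\begin{definition}\label{def:persist}
A line bundle on $X$ \emph{persists} if it extends to $X_A$ for every $A$.

A \emph{log pluricanonical form} is a section $w$ of $\OO_X(m(K_X+\Delta))$, where $m>0$ and $m(K_X+\Delta)$ is Cartier. If $w\ne0$ has zero divisor $D$, put
$$U_w=X_{\rm reg}\setminus\Supp(\Delta+D).$$
We say that $w$ \emph{persists} if $w|_{U_w}$ lifts to a section of $\omega_A^{\otimes m}|_{U_w}$ for every $A$.
\end{definition}

We use cohomology and base change in the following form. Let $\sL$ be a line bundle on $\XX$, or on $X_A$, with restriction $L$ to $X$. If every section of $L$ lifts, then the module of sections of $\sL$ is free with fiber $H^0(X,L)$. On $\XX$ it suffices that the sections lift to every $X_A$. Indeed, each of these conditions says that the first differential vanishes in the minimal free complex computing the cohomology of $\sL$.

Suppose that every section of $L$ lifts to $\sL_A$, and that $\sL_{A'}$ extends $\sL_A$ over a small extension. The connecting map $H^0(X,\sL_A)\to H^1(X,L)$ is $A'$-linear, so it factors through a $\bC$-linear map
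$$\delta:H^0(X,L)\to H^1(X,L).$$
We call $\delta$ the \emph{obstruction map} of $\sL_{A'}$. It is zero if and only if every section of $\sL_A$ lifts. Twisting $\sL_{A'}$ by $\exp(\eps\eta)$, where $\eta\in H^1(X,\OO_X)$, changes $\delta(u)$ by $\pm u\eta$.

\subsection{Du Bois singularities and duality}
The only property of a projective Du~Bois variety $X$ that we need is the surjectivity of $H^i(X,\bC)\to H^i(X,\OO_X)$ for all $i$ \cite{DB81}. Cohen--Macaulay semi-log canonical varieties are Du~Bois, and so is the underlying variety of a klt pair \cite{KSS10}. The next lemma is the argument of Du~Bois and Jarraud \cite{DJ74}.

\begin{lemma}\label{exact}
Let $X$ be a projective Cohen--Macaulay Du~Bois variety of dimension $n$. Then the functors $M\mapsto H^i(X,\OO_A\otimes_AM)$ and $M\mapsto H^i(X,\omega_A\otimes_AM)$ are exact on finite $A$-modules. Consequently, for a small extension $A'\to A$:
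\begin{enumerate}
\item every section of $\omega_X$ lifts to $\omega_A$;
\item $\eps:H^n(X,\omega_X)\to H^n(X,\omega_{A'})$ is injective;
\item if $L$ persists, then every extension of $L$ to $X_A$ extends to $X_{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the length of $M$, the map $H^i(X,\bC)\otimes_\bC M\to H^i(X,\OO_A\otimes_AM)$ is surjective. Hence the first functor preserves surjections for every $i$, and so it is exact. It follows that $R\Gamma(X,\OO_A)$ is a complex of free modules with zero differentials. The sheaf $\omega_A$ is flat over $A$ and commutes with base change, and by relative duality $R\Gamma(X,\omega_A)$ is the shifted dual complex. This gives the exactness of the second functor, and with it (1) and (2).

For (3), a given extension to $X_A$ differs from the restriction of an extension to $X_{A'}$ by the exponential of a class in $H^1(X,\mathfrak m_A\OO_A)$. By exactness this class lifts to $H^1(X,\mathfrak m_{A'}\OO_{A'})$.
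\end{proof}

\subsection{Calabi--Yau fibrations}
We use three known theorems. In the first two, $g:X\to V$ is a Calabi--Yau fibration on a projective klt pair.
\begin{itemize}
\item[(F1)] The sheaf $\sR=R^1g_*\OO_X$ is torsion-free \cite[Chapter~10]{Kol95}.
\item[(F2)] There is a boundary making $V$ klt \cite[Theorem~0.2]{Amb05}. In particular, $V$ has rational singularities.
\item[(F3)] Let $(F,\Delta_F)$ be a projective klt pair with $K_F+\Delta_F\sim_\bQ0$. Then there is an isogeny $B\to\operatorname{Alb}F$ such that $(F,\Delta_F)\times_{\operatorname{Alb}F}B$ is isomorphic over $B$ to a product $(F_0,\Delta_0)\times B$ \cite[Theorem~4.8]{Amb05}.
\end{itemize}

\begin{lemma}\label{fibers}
Let $g:X\to V$ be a Calabi--Yau fibration on a projective klt pair $(X,\Delta)$.
\begin{enumerate}
\item The map $H^1(X,\OO_X)\to H^0(V,\sR)$ is surjective.
\item Let $w\neq0$ be a log pluricanonical form and $Y\to U_w$ a finite \'etale cover. There is a dense open set $V^\circ\subseteq V$ with the following properties. The sheaf $\sR$ is locally free on $V^\circ$, with fiber $H^1(F_v,\OO_{F_v})$ at $v$, where $F_v=g^{-1}(v)$. For every $v\in V^\circ$ there is a morphism $B\to Y$ from an abelian variety, lying over $F_v$, such that $H^1(F_v,\OO_{F_v})\to H^1(B,\OO_B)$ is injective.
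\end{enumerate}
\end{lemma}

\begin{proof}
Both $X$ and $V$ have rational singularities. Passing to resolutions shows that $H^2(V,\OO_V)\to H^2(X,\OO_X)$ is injective. Now (1) follows from the Leray spectral sequence.

For (2), note that the zero divisor $D$ of $w$ misses the general fiber, on which it is numerically trivial. Choose a smooth $V^\circ$, disjoint from $g(D)$, over which $g$ is flat, $\sR$ is locally free and commutes with base change, and the pairs $(F_v,\Delta|_{F_v})$ are klt with torsion log canonical class.

Apply (F3) to such a fiber, and pick a smooth point $x\in F_0\setminus\Supp\Delta_0$. The image of $\{x\}\times B$ lies in $(F_v)_{\rm reg}\setminus\Supp\Delta$. This set is contained in $U_w$ because $g$ is flat over the smooth variety $V^\circ$. Since $F_v$ has rational singularities, $H^1(F_v,\OO_{F_v})=H^1(\operatorname{Alb}F_v,\OO)$, and this injects into $H^1(B,\OO_B)$. After a further isogeny, the map $B\to U_w$ lifts to $Y$.
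\end{proof}

\subsection{Hodge theory}
We need the following results of Deligne \cite[3.2.13, 4.1.1, 4.2.6]{Del71}.
\begin{itemize}
\item[(H1)] Let $Z$ be smooth and projective of dimension $d$, and $\Sigma\subset Z$ a simple normal crossing divisor. Then $H^1(Z,\omega_Z(\Sigma))=F^dH^{d+1}(Z\setminus\Sigma,\bC)$. Thus a class in $H^1(Z,\omega_Z)\subseteq H^{d+1}(Z,\bC)$ that vanishes in $H^{d+1}(Z\setminus\Sigma,\bC)$ also vanishes in $H^1(Z,\omega_Z(\Sigma))$.
\item[(H2)] For a smooth projective family over a smooth connected quasi-projective base, the monodromy representations on the cohomology of a fiber are semisimple. The invariant classes are the restrictions of classes on any smooth compactification of the total space.
\end{itemize}

\section{Proof of the Main Theorem}

This section is devoted to the following statement.

\begin{theorem}\label{main}
Let $g:X\to V$ be a Calabi--Yau fibration on a projective klt pair $(X,\Delta)$, and let $f:\XX\to S$ be a deformation of $X$. Assume that $g^*H$ persists for some ample line bundle $H$ on $V$, and that some log pluricanonical form $w\neq0$ persists. Then $g$ extends to an $S$-morphism $\XX\to\VV$, where $\VV\to S$ is a projective deformation of $V$.
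\end{theorem}

Here is the plan. A root of $w$ turns the obstruction to deforming a member $G$ of $|g^*H|$ into a cohomology class on a cover of $G$. We show that the periods of this class are periods of a fixed form on the ambient space, so they do not change when $G$ moves. On the other hand, the persistence of $g^*H$ forces the class to have no monodromy invariant part. Together these facts make the obstruction vanish on the general fiber of $g$, and torsion-freeness finishes the argument.

We begin with the period computation, in a form that also serves in Section~\ref{sec:nonnormal}.

\begin{setup}\label{setup:period}
Let $X$ be a connected projective Cohen--Macaulay Du~Bois variety of dimension $n$, and $A'\to A$ a small extension. Let $Y\to X$ be a local isomorphism of complex spaces. It induces deformations $Y_A$ and $Y_{A'}$, for which we keep the notation $\OO_A$, $\omega_A$, and so on. Fix $\sigma'\in H^0(Y,\omega_{A'})$, with reduction $\sigma\in H^0(Y,\omega_Y)$. Define
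$$\per:H^n_c(Y,\bC)\xrightarrow{\ \sigma'\ }H^n_c(Y,\omega_{A'})\longrightarrow H^n(X,\omega_{A'}).$$

Let $G\subset Y$ be an effective Cartier divisor. For a sheaf $\sF$ of $\bC$-vector spaces, a class in $H^2_G(Y,\sF)$ is a morphism $\bC_G\to\sF[2]$ in the derived category. In particular, the class $[G]\in H^2_G(Y,\bZ(1))$ defines the Gysin map
$$\Gys:H^{n-2}_c(G,\bC)\to H^n_c(Y,\bC).$$
The adjunction sequence $0\to\omega_Y\to\omega_Y(G)\to\omega_G\to0$ defines
$$\tr:H^{n-1}_c(G,\omega_G)\to H^n_c(Y,\omega_Y)\to H^n(X,\omega_X)=\bC.$$
If $Y=X$, this is the trace map of Serre duality on $G$. If $G$ is smooth, it is integration over $G$, up to a non-zero constant independent of $G$.

Finally, let $G_A\subset Y_A$ be a relative Cartier divisor extending $G$. Lift its local equations to functions $t_i$ on $Y_{A'}$, and write $t_i=a_{ij}t_j+\eps h_{ij}$ with $a_{ij}$ units. The cocycle $(h_{ij}/t_i)$ defines a class
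$$\ob(G_A)\in H^1(G,\OO_Y(G)/\OO_Y),$$
which vanishes if and only if $G_A$ extends to $Y_{A'}$. Multiplying by $\sigma$ gives $\sigma\ob(G_A)\in H^1(G,\omega_G)$.
\end{setup}

\begin{lemma}\label{key}
For every $\beta\in H^{n-2}_c(G,\bC)$ we have, with a universal sign,
$$\per(\Gys\beta)=\pm\,\eps\cdot\tr\big(\beta\cup\sigma\ob(G_A)\big).$$
\end{lemma}

\begin{proof}
Let $\sM$, $\sM_A$ and $\sM_{A'}$ be obtained from $\OO_Y$, $\OO_A$ and $\OO_{A'}$ by inverting a lift of a local equation of $G$. The map $h\mapsto1+\eps h$ gives an exact sequence
\begin{equation}\label{units}
0\to\OO_Y\to\OO_{A'}^*\to\OO_A^*\to0.
\end{equation}
It is a subsequence of the analogous sequence for $\sM$, and the quotient sequence
\begin{equation}\label{divisors}
0\to\sM/\OO_Y\to\sM_{A'}^*/\OO_{A'}^*\to\sM_A^*/\OO_A^*\to0
\end{equation}
is supported on $G$.

The divisor $G_A$ is a section of $\sM_A^*/\OO_A^*$, and so it defines a class $\gamma\in H^1_G(Y,\OO_A^*)$. The coboundary of $G_A$ in \eqref{divisors} is the image of $\ob(G_A)$. Hence the coboundary $\partial\gamma\in H^2_G(Y,\OO_Y)$ of $\gamma$ in \eqref{units} is, up to sign, the composition
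\begin{equation}\label{composition}
\bC_G\xrightarrow{\ \ob(G_A)\ }(\OO_Y(G)/\OO_Y)[1]\longrightarrow\OO_Y[2].
\end{equation}

Next consider the exact sequence
$$0\to\bZ(1)\oplus\OO_Y\xrightarrow{\ (a,h)\mapsto a+\eps h\ }\OO_{A'}\xrightarrow{\ \exp\ }\OO_A^*\to0.$$
Its pushouts along the two projections are the exponential sequence of $Y_A$ and \eqref{units}. So the coboundary of $\gamma$ in this sequence is $([G],\partial\gamma)$. By exactness,
$$[G]+\eps\,\partial\gamma=0\quad\text{in }H^2_G(Y,\OO_{A'}).$$
Multiply this identity by $\sigma'$, evaluate it on $\beta$ using \eqref{composition}, and push forward to $X$.
\end{proof}

The form $\sigma'$ will come from the following construction.

\begin{setup}\label{setup:cover}
Let $w\neq0$ be a section of $\OO_X(m(K_X+\Delta))$ on a projective klt pair of dimension $n$. Let $Y$ be a connected component of the finite \'etale cover of $U_w$ parametrizing the $m$-th roots of $w$. It carries a nowhere vanishing $n$-form $\sigma$ with $\sigma^m=w$.

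Normalize $X$ in the function field of $Y$ and take a log resolution that is an isomorphism over $Y$. This gives a generically finite morphism $\pi:\tld X\to X$, with $\tld X$ smooth and projective, such that $\Sigma=\tld X\setminus Y$ is a simple normal crossing divisor. Because $(X,\Delta)$ is klt, $|w|^{2/m}$ is integrable. So $\sigma$ is square integrable, and it extends to a holomorphic form on $\tld X$.

If $w|_{U_w}$ is lifted over some $A$, then the lift has a unique $m$-th root on $Y_A$ that reduces to $\sigma$.
\end{setup}

We now assume the hypotheses of Theorem~\ref{main}. The case $\dim V=0$ is trivial, so let $\dim V>0$. Replacing $H$ by a power, we may assume that it is very ample, that its section ring is generated in degree one, and that $H^i(V,H)=0$ for $i>0$. Put $L=g^*H$. Then
$$H^0(X,L)=H^0(V,H)\qquad\text{and}\qquad H^1(X,L)=H^0(V,\sR\otimes H).$$

\begin{proposition}\label{delta}
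Let $A'\to A$ be a small extension and $\sL_{A'}$ an extension of $L$ to $X_{A'}$. Assume that every section of $L$ lifts to $\sL_A=\sL_{A'}|_{X_A}$. Then there is a class $\eta\in H^1(X,\OO_X)$ such that $\delta(u)=u\eta$ for all $u\in H^0(X,L)$.
\end{proposition}

\begin{proof}
Use Setup~\ref{setup:cover}. Since $w$ persists, $\sigma$ lifts to a form $\sigma'$ on $Y_{A'}$, which we fix.

Let $\bP=|L|$. For $[u]\in\bP$, let $Z_u\subset\tld X$ be the divisor of $\pi^*u$, and put $G_u=Z_u\cap Y$. By Bertini's theorem there is a dense open set $\bP^\circ\subseteq\bP$ over which $Z_u$ is smooth and transverse to all strata of $\Sigma$. Over $\bP^\circ$ the triples $(\tld X,\Sigma,Z_u)$ form a topologically locally trivial family. For $[u]\in\bP^\circ$ let
$$\xi_u\in H^1(Z_u,\omega_{Z_u})\subseteq H^n(Z_u,\bC)$$
be the residue of
$$\sigma\cdot\pi^*(\delta(u)/u)\in H^1(\tld X,\omega_{\tld X}(Z_u)).$$
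It depends only on $[u]$.

\smallskip\noindent\emph{Step 1. The classes $\xi_u|_{G_u}\in H^n(G_u,\bC)$ form a flat section over $\bP^\circ$.}

Lift $u$ to a section of $\sL_A$. Its divisor gives an extension $G_{u,A}\subset Y_A$ of $G_u$. Local lifts $u_i$ of this section to $\sL_{A'}$ satisfy $u_i-u_j=\eps\delta_{ij}$, where $(\delta_{ij})$ represents $\delta(u)$. Therefore $\sigma\ob(G_{u,A})$ is the restriction of $\xi_u$ to $G_u$. By Lemma~\ref{key},
$$\eps\cdot\tr(\beta\cup\xi_u)=\pm\per(\Gys\beta)\qquad\text{for all }\beta\in H^{n-2}_c(G_u,\bC).$$
When $u$ varies and $\beta$ is moved by parallel transport, the class $\Gys\beta\in H^n_c(Y,\bC)$ stays constant. The map $\per$ does not depend on $u$. So $\tr(\beta\cup\xi_u)$ is constant by Lemma~\ref{exact}(2). The claim follows from Poincar\'e duality on $G_u$.

\smallskip\noindent\emph{Step 2. The class $\xi_u|_{G_u}\in H^n(G_u,\bC)$ is zero.}

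By (H2) we can write $H^n(Z_u,\bC)=I\oplus I'$, where $I$ consists of the monodromy invariants and $I'$ is a sum of non-trivial irreducible representations. Under Poincar\'e duality, $I'$ is the annihilator of the invariants in $H^{n-2}(Z_u,\bC)$.

The universal divisor in $\tld X\times\bP$ is a projective bundle over $\tld X$, because $L$ is globally generated. By (H2), every invariant class in $H^{n-2}(Z_u,\bC)$ is therefore the restriction of some $\alpha\in H^{n-2}(\tld X,\bC)$. Since $\xi_u$ is a residue, its Gysin image in $H^2(\tld X,\omega_{\tld X})\subseteq H^{n+2}(\tld X,\bC)$ is zero. Thus $\xi_u$ annihilates every such $\alpha$, and $\xi_u\in I'$.

The image of $I'$ in $H^n(G_u,\bC)$ is again a sum of non-trivial irreducible representations, so it contains no non-zero invariant class. By Step~1, $\xi_u|_{G_u}$ is invariant. Hence it is zero.

\smallskip\noindent\emph{Step 3. For general $u$ we have $\delta(u)\in u\cdot H^0(V,\sR)$.}

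By Step~2 and (H1), $\xi_u$ vanishes in $H^1(Z_u,\omega_{Z_u}(\Sigma))$. This class is the image of $\pi^*\delta(u)|_{Z_u}$ under a map of line bundles
$$\pi^*L|_{Z_u}\to\omega_{Z_u}(\Sigma)$$
that is an isomorphism on $G_u$.

Let $V_u\subset V$ be the divisor of $u$. Take $v\in V_u\cap V^\circ$ and $B\to Y$ as in Lemma~\ref{fibers}(2). Then $B$ maps into $G_u$, so $\delta(u)$ pulls back to zero on $B$. As $L$ is trivial on $F_v$, it follows that $\delta(u)|_{F_v}=0$. In other words, the section $\delta(u)$ of $\sR\otimes H$ vanishes at every point of $V_u\cap V^\circ$.

By (F1) we can embed $\sR$ in a locally free sheaf $\sE$. For general $u$, the divisor $V_u$ is reduced, the set $V_u\cap V^\circ$ is dense in it, and it contains no associated point of $\sE/\sR$. The last condition gives $\sR|_{V_u}\subseteq\sE|_{V_u}$. The first two then give $\delta(u)|_{V_u}=0$, as claimed.

\smallskip\noindent\emph{Step 4. Conclusion.}

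By (F1), multiplication by any $u\neq0$ is injective on $H^0(V,\sR)$. So
$$H^0(V,\sR)\otimes\OO_\bP(-1)\longrightarrow H^1(X,L)\otimes\OO_\bP$$
is a subbundle. The linear map $\delta$ defines a morphism $\OO_\bP(-1)\to H^1(X,L)\otimes\OO_\bP$. By Step~3 it lands in this subbundle generically, and hence everywhere. It is therefore given by a global section of $H^0(V,\sR)\otimes\OO_\bP$, that is, by a single element of $H^0(V,\sR)$. By Lemma~\ref{fibers}(1), this element comes from some $\eta\in H^1(X,\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a non-zero $u_0\in H^0(X,L)$, with divisor $G\subset X$. We claim that for every $A$ and every extension $G_A\subset X_A$ of $G$:
\begin{itemize}
\item[(a)] every section of $L$ lifts to $\OO(G_A)$;
\item[(b)] $G_A$ extends over every small extension $A'\to A$.
\end{itemize}

First, (a) implies (b). By Lemma~\ref{exact}(3), $\OO(G_A)$ extends to $X_{A'}$. By Proposition~\ref{delta}, the obstruction map of this extension is multiplication by some $\eta$. After twisting by $\exp(\pm\eps\eta)$ it becomes zero. Then the section defining $G_A$ lifts.

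Now we prove (a) by induction on the length of $A$. It is trivial for $A=\bC$. Let $G_{A'}$ be given, and assume (a) for its restriction $G_A$. The obstruction map of $\OO(G_{A'})$ is multiplication by some $\eta$, and it kills $u_0$. By (F1), the image of $\eta$ in $H^0(V,\sR)$ is zero. So the obstruction map is zero, and (a) holds for $G_{A'}$.

By (b), the relative Douady space of $\XX/S$ \cite{Pou69} is smooth over $S$ at the point $G$. A local section gives a relative Cartier divisor on $\XX$ extending $G$. Let $\sL$ be its line bundle. By (a), every section of $L$ lifts to $\sL$. The section ring of $L$ is generated in degree one, so every section of $L^j$ lifts to $\sL^j$ for all $j\ge0$.

Therefore $\bigoplus_j(f_*\sL^j)_0$ is a free $\OO_{S,0}$-module with fiber $\bigoplus_jH^0(V,H^j)$. By Nakayama's lemma it is generated in degree one as an algebra. It defines a closed subspace $\VV\subset\bP^N\times S$, flat over $S$, with central fiber $V$. The lifted sections generate $\sL$ near $X$, and they define the required morphism $\XX\to\VV$.
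\end{proof}

\section{The non-normal case}\label{sec:nonnormal}

Step~2 above used semisimplicity, which is lost once $\sigma$ has logarithmic poles. The conclusion is lost too.

\begin{example}\label{ex:nine}
Let $C\subset\bP^2$ be a smooth cubic. Let $W_t$ be the blow-up of nine points of $C$, which for $t=0$ are the base points of a general pencil containing $C$. Let one of the points move with $t$. Denote the strict transform of $C$ again by $C$, so that $C\in|-K_{W_t}|$. The surface $W_0$ is elliptic and $\OO(C)$ defines its fibration. For very general $t$ the bundle $\OO_C(C)$ is not torsion, and so $|jC|=\{jC\}$ for all $j>0$. As $H^1(W_t,\OO)=0$, there is no other way to extend the line bundle. Thus the fibration does not extend.

With $\Delta=0$, this shows that Theorem~\ref{main} needs the form $w$. With $\Delta=C$, it shows that klt cannot be weakened to log canonical.

Now glue two copies of $W_t$ along $C$. The result $X_t$ is a normal crossing surface with $\omega_{X_t}\simeq\OO_{X_t}$ and $H^1(X_t,\OO)=0$. The pullback of $\OO(C)$ under the folding map $X_t\to W_t$ is globally generated for $t=0$, but it is not semiample for very general $t$.
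\end{example}

What remains true is that the obstruction is determined by periods. By \cite{KSS10}, the next theorem applies whenever $X$ is Gorenstein with trivial canonical sheaf and both $X$ and $G$ are semi-log canonical.

\begin{theorem}\label{criterion}
Let $X$ be a connected projective Cohen--Macaulay Du~Bois variety of dimension $n$ with $\omega_X\simeq\OO_X$. Let $G\subset X$ be an effective Cartier divisor with Du~Bois singularities, and $f:\XX\to S$ a deformation of $X$. The following are equivalent:
\begin{enumerate}
\item $G$ extends to a relative Cartier divisor on $\XX$;
\item the composition $H^{n-2}(G,\bC)\xrightarrow{\Gys}H^n(X,\bC)\to(R^nf_*\OO_\XX)_0$ is zero;
\item the relative Douady space of $\XX/S$ is smooth over $S$ at $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1).

Assume (1). For every $A$, the class $[G]$ is the coboundary of a class in $H^1_G(X,\OO_A^*)$, so it vanishes in $H^2_G(X,\OO_A)$. Hence every class $\Gys\beta$ vanishes in $H^n(X,\OO_A)$. The theorem on formal functions now gives (2).

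Assume (2). Let $A'\to A$ be a small extension and $G_A$ an extension of $G$. By Lemma~\ref{exact}(1), a generator $\sigma$ of $\omega_X$ lifts to a section $\sigma'$ of $\omega_{A'}$. Use Setup~\ref{setup:period} with $Y=X$. The map $\per$ factors through $H^n(X,\OO_{A'})$, so $\per\circ\Gys=0$. By Lemmas~\ref{key} and~\ref{exact}(2),
$$\tr(\beta\cup\sigma\ob(G_A))=0\qquad\text{for all }\beta\in H^{n-2}(G,\bC).$$
Since $G$ is Du~Bois, $H^{n-2}(G,\bC)$ surjects onto $H^{n-2}(G,\OO_G)$. Since $G$ is Cohen--Macaulay, the latter space is Serre dual to $H^1(G,\omega_G)$. So $\sigma\ob(G_A)=0$, and therefore $\ob(G_A)=0$. This proves (3).
\end{proof}

\begin{example}
Some hypothesis on $G$ is needed. Let $X$ be a projective K3 surface containing smooth rational curves $C_1$ and $C_2$ with $C_1\cdot C_2=1$, and let $G=2C_1+C_2$. Condition (2) holds on the hypersurface of the Kuranishi space where the class of $G$ has type $(1,1)$. A very general surface in that family has Picard group generated by this class, which has square $-6$. Such a surface contains no curves.
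\end{example}

\section{Invariance of plurigenera}

It remains to find log pluricanonical forms that persist.

\begin{definition}
A deformation $f:\XX\to S$ of $X$ is \emph{$\bQ$-Gorenstein} for $(X,\Delta)$ if the following holds for some $m>0$. The sheaf $N=\OO_X(m(K_X+\Delta))$ is invertible and extends to a line bundle $\sN$ on $\XX$. Moreover, the natural isomorphism $N\simeq\omega_X^{\otimes m}$ over $X_{\rm reg}\setminus\Supp\Delta$ extends to an isomorphism $\sN\simeq\omega_{\XX/S}^{\otimes m}$ near that set.
\end{definition}

This is satisfied by any family of pairs in which a multiple of the relative log canonical divisor is Cartier. The next theorem is a version, for pairs and arbitrary bases, of a theorem of Levine \cite{Lev83}. That theorem was extended to singular fibers by Koll\'ar and Mori \cite[12.5.5]{KM92}. We follow their idea of taking a root of a general pluricanonical form.

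\begin{theorem}\label{plurigenera}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ semiample, and let $f:\XX\to S$ be a $\bQ$-Gorenstein deformation. Then for all sufficiently large and divisible $j$, the module $(f_*\sN^j)_0$ is free with fiber $H^0(X,N^j)$. In particular, some non-zero log pluricanonical form persists.
\end{theorem}

\begin{proof}
Let $g:X\to V$ be the fibration defined by $K_X+\Delta$. It is a Calabi--Yau fibration. After replacing $\sN$ by a power, we have $N=g^*H$ with $H$ very ample and without higher cohomology. We show by induction on the length of $A$ that all sections of $N$ lift to $X_A$. So we must prove that the obstruction map $\delta$ of $\sN|_{X_{A'}}$ vanishes for a small extension $A'\to A$. By linearity it suffices to treat a general $w\in H^0(X,N)$.

Let $D$ be the divisor of $w$. By Bertini's theorem, $(X,\Delta+(1-\frac1m)D)$ is klt \cite[5.17]{KM98}. Apply Setup~\ref{setup:cover} to $w$. If $e$ is a local generator of $N$, then
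$$|\sigma e/w|^2=|e|^{2/m}\,|w/e|^{-2(1-1/m)}$$
is locally integrable. Hence $\sigma/w$ defines a map $\pi^*N\to\omega_{\tld X}$, and this map is an isomorphism on $Y$. Let $\xi\in H^1(\tld X,\omega_{\tld X})$ be the image of $\pi^*\delta(w)$.

Lift $w$ to $X_A$, and let $\sigma_A$ be the corresponding root on $Y_A$. Let $\partial$ denote the connecting maps of $0\to\omega\to\omega_{A'}\to\omega_A\to0$. Taking $m$-th roots of local lifts of $w$ to $X_{A'}$ shows that $\partial\sigma_A=\frac1m\xi|_Y$. So for $\beta\in H^{n-1}_c(Y,\bC)$ we have
$$\beta\cup\xi=\pm m\,\partial(\sigma_A\beta)\quad\text{in }H^n_c(Y,\omega_Y).$$
The pushforward of this class to $X$ lies in the image of $\partial:H^{n-1}(X,\omega_A)\to H^n(X,\omega_X)$, which is zero by Lemma~\ref{exact}(2). Thus $\int_Y\beta\cup\xi=0$ for all $\beta$.

By Poincar\'e duality, $\xi$ vanishes in $H^{n+1}(Y,\bC)$. By (H1) it vanishes in $H^1(\tld X,\omega_{\tld X}(\Sigma))$. So $\delta(w)$ pulls back to zero on each of the abelian varieties $B\to Y$ of Lemma~\ref{fibers}(2). This means that $\delta(w)\in H^0(V,\sR\otimes H)$ vanishes on $V^\circ$. By (F1) it is zero.
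\end{proof}

\begin{corollary}\label{cor:minimal}
Let $g:X\to V$ be a Calabi--Yau fibration on a projective klt pair $(X,\Delta)$, and let $f:\XX\to S$ be a deformation of $X$. Assume that $H^2(X,\OO_X)=0$, or more generally that the pullback of an ample line bundle on $V$ persists. Then $g$ extends along $f$ in each of the following cases:
\begin{enumerate}
\item $K_X+\Delta$ is semiample and $f$ is $\bQ$-Gorenstein;
\item $H^0(X,\omega_X)\neq0$;
\item $\Delta=0$, $\kappa(X)\ge0$, and $f$ is a smooth projective family over a disk.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H^2(X,\OO_X)=0$, then every line bundle persists. By Theorem~\ref{main} it remains to find a non-zero form that persists. In case (1) this is Theorem~\ref{plurigenera}. In case (2), take a power of a non-zero section of $\omega_X$ and use Lemma~\ref{exact}(1). In case (3), every pluricanonical form on $X$ extends to $\XX$ by Siu's theorem \cite{Siu02}.
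\end{proof}

\begin{corollary}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta\sim_\bQ0$, and let $L$ be a semiample line bundle that persists in a $\bQ$-Gorenstein deformation $f:\XX\to S$. Then some positive power of $L$ has a relatively globally generated extension $\sL$ such that $(f_*\sL^j)_0$ is free with fiber $H^0(X,\sL^j|_X)$ for every $j\geq0$.
\end{corollary}

\begin{proof}
The fibration defined by $L$ is a Calabi--Yau fibration, and a non-zero form persists by Theorem~\ref{plurigenera}. Take the line bundle $\sL$ constructed in the proof of Theorem~\ref{main}, or $\sL=\OO_\XX$ if $L$ is torsion.
\end{proof}

\end{document}
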